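# Winding families of universally tight contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz-Echániz asked when the evaluation map from the space of contact structures on a closed 3-manifold to $S^2$ has a section, and gave an obstruction in monopole Floer homology. We answer the question for all universally tight contact structures. A section exists exactly for connected sums of ADE links and copies of $S^1\times S^2$. In every other case the map is zero on $\pi_2$, and if there is an aspherical summand it is zero on all homotopy groups. We also construct sections for Liouville fillable structures on aspherical manifolds, so universal tightness cannot be weakened to tightness.

## 1. Introduction

Throughout, $Y$ is a closed connected oriented 3-manifold, and contact structures are positive and co-oriented. A contact structure is *universally tight* if its lift to the universal cover is tight.

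Let $\mathcal C(Y,\xi)$ be the component of $\xi$ in the space of contact structures. Taking the contact plane at a point gives a fibration
$$ev:\mathcal C(Y,\xi)\to S^2 .$$
Its fibre is weakly equivalent to the space $\mathcal C(Y,\xi,B)$ of structures equal to $\xi$ on a Darboux ball $B$ centred at that point [FM, Lemma 2.3]. Put
$$I_k(Y,\xi)=\operatorname{im}\big(ev_*:\pi_k\,\mathcal C(Y,\xi)\to\pi_k(S^2)\big).$$
This group does not depend on the point. The fibration has a section if and only if $I_2=\mathbb Z$. Its pullback by a degree $d$ map $S^2\to S^2$ has a section if and only if $d\in I_2$.

An *ADE link* is a quotient of the standard contact $S^3$ by a finite, possibly trivial, subgroup of $SU(2)$.

### Previous results

Muñoz-Echániz [M, Question 1.1] asked when $ev$ has a section. He proved the following [M, Theorem 1.2].

> If the contact invariant $\mathbf c(\xi;\mathbb Q)$ is not in the image of $U$ on $\check{HM}(-Y;\mathbb Q)$, then $I_2(Y,\xi)=0$.

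He also observed that $I_2=\mathbb Z$ for ADE links and for the tight $S^1\times S^2$. The families involved are contact spheres in the sense of Geiges and Gonzalo [GG].

Fernández and Muñoz-Echániz [FM] proved a parametric connected sum theorem, building on [EM] and [FMP]. Under the same Floer-theoretic hypothesis on the summands, they obtained exotic loops of contact structures on closed manifolds.

To my knowledge, this criterion is the best general obstruction known. It says nothing when $Y$ is an L-space or when $\mathbf c(\xi;\mathbb Q)=0$, and it does not address $I_k$ for $k\geq3$.

### New results

**Theorem A.** *Let $(Y,\xi)$ be universally tight. If it is a connected sum of ADE links and copies of the tight $S^1\times S^2$, then $I_2(Y,\xi)=\mathbb Z$. Otherwise $I_2(Y,\xi)=0$.*

**Theorem B.** *Let $(Y,\xi)$ be tight. Suppose that some connected summand, possibly $(Y,\xi)$ itself, is aspherical and universally tight. Then $I_k(Y,\xi)=0$ for every $k\ge2$.*

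The new content of Theorem A is the vanishing statement. For example, links of normal surface singularities are irreducible [Ne] and universally tight [LO]. Hence $I_2=0$ for every such link other than the ADE links. This includes the links of the remaining rational singularities, which are L-spaces. The theorems also apply to universally tight structures with vanishing contact invariant, such as those of [G2].

Together with [M], our results give the following strict extension of [M, Theorem 1.2].

**Corollary 1.** *Let $(Y,\xi)$ be tight. Then $I_2(Y,\xi)=0$ if some connected summand $(Y',\xi')$ satisfies one of the following:*

1. $\mathbf c(\xi';\mathbb Q)\notin\operatorname{Im}U$;
2. *$(Y',\xi')$ is irreducible, universally tight and not an ADE link.*

Call a family of contact structures *formally trivial* if it is null-homotopic through plane fields with the same boundary condition. The next result is an analogue in every degree of the statements about loops in [M, Corollary 1.3] and [FM, Theorem 1.2].

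**Corollary 2.** *Let $(Y_\pm,\xi_\pm)$ be aspherical and universally tight. For every $j\ge1$, the group $\pi_{j+1}(S^2)$ injects into both*
$$\pi_j\,\mathcal C(Y_+,\xi_+,B)\qquad\text{and}\qquad \pi_j\,\mathcal C(Y_+\#Y_-,\xi_+\#\xi_-).$$
*If $\xi_+$ has vanishing Euler class, the images consist of formally trivial families.*

Since $\pi_n(S^2)\neq0$ for all $n\geq 2$ [IMW], this gives non-trivial but formally trivial families in every degree.

Finally, the natural common generalisations of these results are false.

**Theorem C.** *Let $g\ge0$ and $m\ge2$. Let $W$ be the disc bundle of Euler number $2g-2-2m$ over the closed oriented surface of genus $g$. Then $\partial W$ carries a contact structure $\xi$, Liouville filled by $W$, with $I_2(\partial W,\xi)=\mathbb Z$. If the Euler number is positive, then $\mathbf c(\xi;\mathbb Q)\notin\operatorname{Im}U^N$ for large $N$.*

For $g\geq1$ these manifolds are aspherical. So "universally tight" cannot be replaced by "tight" or "Liouville fillable" in Theorems A and B. Nor can the hypothesis of [M, Theorem 1.2] be weakened to "$\mathbf c(\xi;\mathbb Q)\notin \operatorname{Im}U^N$ for some $N$".

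We do not determine $I_2$ for all tight structures that are not universally tight. Our obstructions concern homotopy groups, whereas the method of [M] also obstructs homology classes.

The proofs of Theorems A and B use no Floer theory. In the aspherical case we adapt Gromov and Lawson's idea of enlargeability [GL]: the parameter of a family is made to vary slowly over the universal cover. In the spherical case we use Atiyah's completion theorem. A non-parametric use of equivariant topology to obstruct universally tight structures appears in Gadgil [Ga].

## 2. Preliminaries

We use the geometrization theorem and the following results.

**(E)** [E1, E2] Each of $S^3$, $\mathbb R^3$ and $S^1\times S^2$ has a unique tight contact structure up to diffeomorphism. A tight structure on a ball is determined, up to isotopy relative to the boundary, by its boundary characteristic foliation.

**(EM)** [EM, Theorem 1.1 and Corollary 1.2] The space of tight contact structures on $\mathbb R^3$ that are standard outside a compact set is contractible. Here compact families are standard outside a common compact set. If $\mathcal T$ is the space of tight contact structures on $S^3$, then $ev:\mathcal T\to S^2$ is a weak equivalence.

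**(FM)** [FM, Theorem 1.3] Let $(Y_\pm,\xi_\pm)$ be tight, and form their connected sum along Darboux balls $B_\pm$. Gluing is a weak equivalence from $\mathcal C(Y_+,\xi_+,B_+)\times\mathcal C(Y_-,\xi_-,B_-)$ to the fibre of evaluation at a point of the neck.

**(KL)** [KL, Theorem 1.1] The universal cover of a closed Haken 3-manifold that is neither Nil nor Sol is bi-Lipschitz homeomorphic to the universal cover of a closed nonpositively curved 3-manifold.

**(At)** [At] For a finite group $G$, the inverse limit of $K^0$ of the finite skeleta of $BG$ is the completion of the representation ring $R(G)$ at its augmentation ideal. If $G$ has prime power order, then $R(G)$ injects into this completion.

### The linear family

Regard $S^3$ as the unit quaternions, and let $Z\cong S^2$ be the unit imaginary quaternions. For $t\in Z$, let $\zeta_t(q)\subset T_qS^3$ be the plane with positive normal $tq$. Then $\zeta_i$ is the standard contact structure. For each $q$, the map $t\mapsto\zeta_t(q)$ is a diffeomorphism onto the sphere of co-oriented planes at $q$.

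The element $q\mapsto aq\bar b$ of $SO(4)$ takes $\zeta_t$ to $\zeta_{at\bar a}$. The kernel of this action of $SO(4)$ on $Z$ is the group of right multiplications. This is $SU(2)$ for the complex structure given by left multiplication by $i$. The family $\zeta_t$ therefore descends to every ADE link, and gives a section of $ev$ there.

On $S^1\times S^2$, with coordinates $(\theta,x)$, the forms $\langle t,x\rangle\,d\theta+\langle t,x\times dx\rangle$ for $t\in S^2$ are rotations of the standard tight contact form. They also give a section.

## 3. Aspherical manifolds

Let $Y$ be aspherical, and let $X$ be its universal cover with a lifted Riemannian metric. Write $X^+$ for the one-point compactification of $X$, and put $Q=[-1,1]^3$.

**Lemma 3.** *The manifold $X$ is diffeomorphic to $\mathbb R^3$. For every $\epsilon>0$ there is a smooth map $F:X\to Q$ such that:*

- $|dF|\le\epsilon$;
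- *$F$ maps the complement of some compact set $K$ into $\partial Q$;*
- *the induced map $\bar F:X^+\to Q/\partial Q$ has degree $\pm1$.*

*Proof.* The statement is unaffected by changing the metric on $Y$ or passing to a finite cover. By geometrization, $Y$ is hyperbolic, or Nil, or Sol, or finitely covered by a Haken manifold that is neither Nil nor Sol. Fix a smooth nondecreasing function $\ell:\mathbb R\to[-1,1]$ with $\ell(x)=\pm1$ for $\pm x\ge1$.

Suppose first that $Y$ is neither Nil nor Sol. By (KL), or directly in the hyperbolic case, $X$ is bi-Lipschitz homeomorphic to a Cartan–Hadamard manifold. The inverse exponential map of such a manifold is 1-Lipschitz. We obtain a Lipschitz homeomorphism $G_0:X\to\mathbb R^3$. In particular, $X$ is diffeomorphic to $\mathbb R^3$.

To smooth $G_0$, fix $x_0\in X$ and a smooth compactly supported function $\varphi\geq0$ with $\sum_{\gamma\in\pi_1Y}\varphi(\gamma^{-1}x)=1$. Set
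$$G(x)=\sum_\gamma\varphi(\gamma^{-1}x)\,G_0(\gamma x_0).$$
At each point boundedly many terms contribute, and for these terms $|G_0(\gamma x_0)-G_0(x)|$ is uniformly bounded. Thus $G-G_0$ is bounded, and so is
$$dG_x=\sum_\gamma d(\varphi\circ\gamma^{-1})_x\,\big(G_0(\gamma x_0)-G_0(x)\big).$$
It follows that $G=(G_1,G_2,G_3)$ is proper of degree $\pm1$. Take $F=(\ell(\delta G_1),\ell(\delta G_2),\ell(\delta G_3))$ with $\delta>0$ small.

In the Nil and Sol cases we may assume that $Y$ is a torus bundle. We may then take $X=\mathbb R^2_{x,y}\times\mathbb R_z$ with metric $g_z+dz^2$, where each $g_z$ is translation invariant. Choose a smooth function $b:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$F(x,y,z)=\big(b(\delta z)\ell(\delta'x),\ b(\delta z)\ell(\delta'y),\ \ell(\delta z)\big).$$
The last two conditions hold. The forms $dx$ and $dy$ are bounded on $\{|z|\le2/\delta\}$, so choosing first $\delta$ and then $\delta'$ small gives $|dF|\le\epsilon$. ∎

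**Proposition 4.** *If $Y$ is aspherical and $\xi$ is universally tight, then $I_k(Y,\xi)=0$ for all $k\ge2$.*

*Proof.* First let $k\ge3$. Put $P=[0,1]^{k-3}$, which is a point with empty boundary when $k=3$. Represent $a\in\pi_k\mathcal C(Y,\xi)$ by a smooth family of contact forms $\alpha_{u,v}$, for $(u,v)\in Q\times P$, equal to a fixed form $\alpha$ for $\xi$ on $\partial(Q\times P)$. We use the same notation for the lifts to $X$.

*Step 1: let the parameter vary over $X$.* Take $F$ as in Lemma 3, and fix $u_0\in\partial Q$. For $s\in[0,1]$, define
$$F_s=(1-s)u_0+sF,\qquad \beta_{s,v}(x)=\alpha_{F_s(x),v}(x).$$
Then
$$d\beta_{s,v}=\Big(d\alpha_{u,v}+s\sum_{j=1}^3 dF^j\wedge\frac{\partial\alpha_{u,v}}{\partial u_j}\Big)\Big|_{u=F_s(x)},$$
where $F^j$ are the components of $F$. Since $Y\times Q\times P$ is compact, there are constants $c,C>0$, independent of $F$, such that
$$\beta_{s,v}\wedge d\beta_{s,v}\ge(c-C\epsilon)\,\mathrm{vol}_X .$$
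Choose $\epsilon<c/(2C)$. All the $\beta_{s,v}$ are then contact forms, with $\beta_{s,v}\wedge d\beta_{s,v}\geq \frac c2\,\mathrm{vol}_X$.

*Step 2: the resulting structures are tight.* Fix $v$, write $\beta=\beta_{s,v}$, and let a dot denote $\partial/\partial s$. Gray's vector field $V_s$ is defined by
$$\iota_{V_s}(\beta\wedge d\beta)=\beta\wedge\dot\beta .$$
It satisfies $\beta(V_s)=0$ and $\beta\wedge(\dot\beta+\mathcal L_{V_s}\beta)=0$.

The forms $\beta$ and $\dot\beta$ are uniformly bounded, so $V_s$ is uniformly bounded by Step 1. Since $X$ is complete, $V_s$ integrates to an isotopy of $X$ for $s\in[0,1]$. This isotopy carries $\ker\beta_{0,v}=\ker\alpha$ to
$$\eta_v:=\ker\beta_{1,v}.$$
Hence $\eta_v$ is tight.

*Step 3: the family $\eta_v$ is null-homotopic.* We have $\eta_v=\ker\alpha$ outside $K$, and $\eta_v=\ker\alpha$ everywhere when $v\in\partial P$. By (E), $(X,\ker\alpha)$ is the standard contact $\mathbb R^3$. By (EM), the family $\eta_v$ is therefore homotopic, relative to $\partial P$, to the constant family $\ker\alpha$. The homotopy is constant outside a compact subset of $X$.

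*Step 4: compute its Gauss map.* Since $X$ is contractible, we can trivialise $T^*X$ so that $\alpha$ is constant. A nowhere zero 1-form then defines a map $X\to S^2$, and $\alpha$ defines a constant $*$. Let $N(x,u,v)\in S^2$ be the direction of $\alpha_{u,v}(x)$. It equals $*$ whenever $(u,v)\in\partial(Q\times P)$.

The Gauss map of the family $\eta_v$ is
$$(x,v)\longmapsto N(x,F(x),v).$$
It equals $*$ when $x\notin K$ or $v\in\partial P$, so it defines an element of $\pi_k(S^2)$. This element is zero by Step 3.

Now let $r_s:X\to X$ be a homotopy from the identity to a constant map with value $x_0$. The maps $N(r_s(x),F(x),v)$ still equal $*$ when $x\notin K$ or $v\in\partial P$. So the same element is represented by
$$(x,v)\longmapsto N(x_0,F(x),v).$$
The map $(u,v)\mapsto N(x_0,u,v)$ represents $ev_*(a)$, and $\bar F$ has degree $\pm1$. The element is therefore $\pm ev_*(a)$, and so $ev_*(a)=0$.

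Finally, let $a:S^2\to\mathcal C(Y,\xi)$, and suppose $ev\circ a$ has degree $d$. Precomposing with the Hopf map gives an element of $I_3$ with Hopf invariant $d^2$. Since $I_3=0$, we get $d=0$. ∎

For $k=2,3$, Step 3 uses only the connectedness of the space in (EM), which is proved in [E1].

## 4. Spherical manifolds

**Proposition 5.** *Let $\pi_1Y$ be finite and let $\xi$ be universally tight. If $I_2(Y,\xi)\neq0$, then $(Y,\xi)$ is an ADE link.*

*Proof.* By geometrization, $Y=S^3/\Gamma$ as an oriented manifold, where $\Gamma\subset SO(4)$ acts freely.

Suppose first that $\Gamma$ acts non-trivially on $Z$. We show that $I_2=0$. Elements of prime power order generate $\Gamma$, so some cyclic subgroup $G$ of prime power order acts non-trivially on $Z$. It acts by rotations about an axis. Hence, equivariantly,
$$Z\cong\mathbb P(1\oplus\chi)$$
for a non-trivial character $\chi$ of $G$.

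Let $a:S^2\to\mathcal C(Y,\xi)$, and let $d$ be the degree of $ev\circ a$. Lifting contact structures to $S^3$ gives a map $\tilde a:S^2\to\mathcal T$ whose image is fixed by $G$. Composing with the projection gives a $G$-map
$$EG\times S^2\to\mathcal T,$$
where $G$ acts trivially on $S^2$.

The inclusion $Z\to\mathcal T$, $t\mapsto\zeta_t$, is equivariant. By (EM), it is a weak equivalence of the underlying spaces. Since $EG\times S^2$ is a free $G$-CW complex, we can deform our map equivariantly, one orbit of cells at a time, to a $G$-map
$$f:EG\times S^2\to Z.$$
Its restriction to $\{\mathrm{pt}\}\times S^2$ has degree $\pm d$.

The tautological line bundle on $\mathbb P(1\oplus\chi)$ and its orthogonal complement are equivariant bundles with sum $1\oplus\chi$. Pull them back by $f$ and divide by $G$. We get line bundles $L,L'$ on $BG\times S^2$ with
$$L\oplus L'\cong1\oplus\chi .\tag{1}$$
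Here a character also denotes its associated line bundle on $BG$. Since
$$H^2(BG\times S^2;\mathbb Z)=\operatorname{Hom}(G,U(1))\oplus\mathbb Z,$$
there are characters $\psi,\psi'$ with $L\cong\psi\otimes\mathcal O(e)$ and $L'\cong\psi'\otimes\mathcal O(-e)$, where $e=\pm d$.

For each finite skeleton $A\subset BG$, Bott periodicity gives
$$K^0(A\times S^2)=K^0(A)\oplus K^0(A)\,b,\qquad [\mathcal O(e)]=1+eb .$$
Comparing coefficients in (1), we obtain
$$\psi+\psi'=1+\chi,\qquad e(\psi-\psi')=0$$
in every $K^0(A)$. By (At), these identities hold in $R(G)$, which is the free abelian group on the characters. The first gives $\{\psi,\psi'\}=\{1,\chi\}$, so $\psi\ne\psi'$. The second then gives $e=0$. Thus $I_2=0$.

Consequently, if $I_2\ne0$ then $\Gamma\subset SU(2)$, and $Y$ is the oriented manifold underlying an ADE link. Each such manifold has exactly one tight contact structure up to isotopy:

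- For $S^3$, this is [E1].
- For type $A$, the manifold is $L(p,p-1)$, and this is part of the classification on lens spaces [Ho].
- For types $D$ and $E$, the manifold is a small Seifert fibred L-space whose plumbing weights all equal $-2$. For small Seifert fibred L-spaces with central weight $-2$, the number of tight structures is $\prod|w+1|$, taken over the weights $w$ on the legs [G1, Theorem 1.3]. Here this product is $1$.

Co-orientations do not matter, since the family $\zeta_t$ joins the standard structure to its opposite. ∎

## 5. Connected sums and the proofs of Theorems A and B

The next proposition is a consequence of (FM). We include the deduction.

**Proposition 6.** *If $(Y_\pm,\xi_\pm)$ are tight, then for all $k\geq2$,*
$$I_k(Y_+\#Y_-,\xi_+\#\xi_-)=I_k(Y_+,\xi_+)\cap I_k(Y_-,\xi_-).$$

*Proof.* Glue two Darboux balls $B_\pm$ by the boundary map used to form connected sums. By (E), the result is the tight $S^3$. Identify it with $(S^3,\zeta_i)$ so that the centre of $B_\pm$ is $\pm1$. This is possible because contactomorphisms act transitively on pairs of distinct points.

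For small $\delta>0$, the cap
$$D_\pm=\{q\in S^3:\pm\operatorname{Re}q\ge\delta-1\}$$
contains $B_\pm$ in its interior. Choose a contact embedding of a neighbourhood of $D_\pm$ in $Y_\pm$. Put $N=D_+\cap D_-$. The connected sum along $B_\pm$ is obtained by deleting $D_\pm\setminus N$ from $Y_\pm$ and identifying the two copies of $N$.

Let $\mathcal F_\pm=\mathcal C(Y_\pm,\xi_\pm,D_\pm)$. We claim that the inclusion $\mathcal F_\pm\to\mathcal C(Y_\pm,\xi_\pm,B_\pm)$ is a weak equivalence.

Both $B_\pm$ and $D_\pm$ are mapped into themselves, and shrunk to their common centre, by contact flows. For $B_\pm$, use the contact dilations. For $D_\pm$, use the holomorphic vector field $\pm(1-z_1^2,-z_1z_2)$, which is tangent to $S^3$. Extend these flows to $Y_\pm$ by cutting off their Hamiltonians. Pushing forward by them shows that replacing either ball by a shrunken copy induces a homotopy equivalence of the spaces of contact structures. Choose shrunken copies with $B'\subset D'\subset B_\pm\subset D_\pm$. Of the three resulting inclusions of spaces, both consecutive composites are equivalences. Hence all three are, which proves the claim.

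Now define
$$\mathcal E_\pm=\{(t,\eta)\in Z\times\mathcal C(Y_\pm,\xi_\pm):\eta|_{D_\pm}=\zeta_t\}.$$
The conjugation action of $SO(3)$ on $S^3$ preserves $D_\pm$ and permutes the $\zeta_t$ transitively. Rotations near the identity extend continuously to diffeomorphisms of $Y_\pm$. Hence $\mathcal E_\pm\to Z$ is a fibre bundle with fibre $\mathcal F_\pm$.

Identify $Z$ with the sphere of planes at the centre of $D_\pm$. The projection $\mathcal E_\pm\to\mathcal C(Y_\pm,\xi_\pm)$ is then a map of fibrations over $S^2$. It is a weak equivalence on fibres, by the claim. Therefore $I_k(Y_\pm,\xi_\pm)$ is the kernel of the connecting homomorphism
$$\partial_\pm:\pi_k(Z)\to\pi_{k-1}(\mathcal F_\pm).$$

Gluing along $N$ gives a map
$$\mathcal E_+\times_Z\mathcal E_-\to\mathcal C(Y_+\#Y_-,\xi_+\#\xi_-).$$
This is a map of fibrations over $S^2$, where on the right we evaluate at a point of the neck. It is a weak equivalence on fibres, by the claim and (FM). The connecting homomorphism for the connected sum is thus $(\partial_+,\partial_-)$. Its kernel is $\ker\partial_+\cap\ker\partial_-$. ∎

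We also use the decomposition of a tight contact manifold as a connected sum of tight prime manifolds [Co, DG].

**Proof of Theorem B.** Combine Propositions 4 and 6. ∎

**Proof of Theorem A.** For the listed connected sums, $I_2=\mathbb Z$ by Section 2 and Proposition 6.

Conversely, suppose $I_2(Y,\xi)\ne0$, and let $(Y',\xi')$ be a prime summand. Then $I_2(Y',\xi')\neq0$ by Proposition 6.

The structure $\xi'$ is universally tight. Indeed, an overtwisted disc in the universal cover of $Y'$ would have nowhere dense projection to $Y'$. After a contact isotopy of $Y'$, this projection would miss the Darboux balls used in the connected sum. Since $\pi_1Y'\to\pi_1Y$ is injective, the disc would then embed in the universal cover of $Y$, a contradiction.

A prime manifold is $S^1\times S^2$, or is aspherical, or has finite fundamental group. In the first case $\xi'$ is standard by (E). Proposition 4 excludes the second case. In the third, $(Y',\xi')$ is an ADE link by Proposition 5. ∎

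**Proof of Corollary 1.** We have $I_2(Y',\xi')=0$, by [M, Theorem 1.2] in the first case and by Propositions 4 and 5 in the second. Apply Proposition 6. ∎

**Proof of Corollary 2.** By Proposition 4, both maps $\partial_\pm:\pi_{j+1}(S^2)\to\pi_j(\mathcal F_\pm)$ are injective. This gives the first injection.

For the second, send $a$ to the image of $(\partial_+a,0)$ in $\pi_j\mathcal C(Y_+\#Y_-,\xi_+\#\xi_-)$. If this image vanishes, exactness gives $(\partial_+a,0)=(\partial_+b,\partial_-b)$ for some $b$. Then $b=0$, and hence $a=0$.

If $\xi_+$ has vanishing Euler class, there is a trivialisation of $TY_+$ in which $\xi_+$ is constant. The constant plane fields give a section of the evaluation fibration on the space of plane fields, so its connecting homomorphism vanishes. By naturality, $\partial_+a$ is null-homotopic through plane fields fixed on $D_+$. Extending this null-homotopy by $\xi_-$ gives one on the connected sum. ∎

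## 6. Fillable structures with sections

We now prove Theorem C. The construction is suggested by neighbourhoods of minimal surfaces in hyperkähler 4-manifolds, such as the minimal sphere in the Atiyah–Hitchin manifold [TW]. The proof is a direct computation.

### The bundle

By Riemann's existence theorem, there are a Riemann surface $\Sigma$ of genus $g$ and a holomorphic map $h:\Sigma\to S^2\subset\mathbb R^3$ of degree $m$. Fix a conformal metric on $\Sigma$, with area form $\mu$. Put $L=h^*TS^2$, whose fibre at $x$ is $h(x)^\perp\subset\mathbb R^3$.

Let $\pi:E\to\Sigma$ be the Hermitian line bundle of complex antilinear maps $T\Sigma\to L$. It has degree $2-2g+2m$. Give it the connection induced by the Levi-Civita connections. Its total space carries the tautological $\mathbb R^3$-valued 1-form $\tau$, whose value at $u\in E$ is $u\circ d\pi$. We omit pullbacks by $\pi$ from the notation.

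Choose locally a $(1,0)$-form $\varepsilon$ with $\mu=\frac i2\varepsilon\wedge\bar\varepsilon$, and a unitary trivialisation of $L$. Then
$$\tau=w\bar\varepsilon,\qquad dh=a\varepsilon,$$
where $w$ is the fibre coordinate and $a$ is a complex function. Both $r=|w|$ and $|a|$ are globally defined.

Let $Dw$ be the covariant differential of $w$, and let $\theta$ be the angular connection form off the zero section. Define
$$\rho=\operatorname{Im}(\bar w\,Dw)=r^2\theta,\qquad \nu=\tfrac i2Dw\wedge\overline{Dw}=r\,dr\wedge\theta .$$
These forms are smooth on all of $E$. Write $d\theta=-\kappa\mu$, where $\kappa$ is a function on $\Sigma$. Then $d\rho=2\nu-\kappa r^2\mu$.

Orient $E$ by $\Omega=-\nu\wedge\mu$. This is opposite to the complex orientation, so the zero section has self-intersection $2g-2-2m$.

The $L$-component of $d\tau$ is $Dw\wedge\bar\varepsilon$, because the Levi-Civita connection is torsion-free. The component along $h$ vanishes, since differentiating $\langle h,\tau\rangle=0$ gives
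$$\langle h,d\tau\rangle=-\operatorname{Re}\big(\overline{a\varepsilon}\wedge w\bar\varepsilon\big)=0 .$$

For $t\in S^2$, write $t=z+sh$ with $z\in L$ and $s=\langle t,h\rangle$. Put $\tau_t=\langle t,\tau\rangle$. Then
$$\tau_t=\operatorname{Re}(\bar zw\bar\varepsilon),\qquad d\tau_t=\operatorname{Re}(\bar z\,Dw\wedge\bar\varepsilon),$$
$$(d\tau_t)^2=2|z|^2\,\Omega,\qquad |ds|=|a||z| .$$

### The forms

We first choose a smooth family $\beta_t$ of 1-forms on $\Sigma$, for $t\in S^2$. Writing $d\beta_t=-f\mu$, we require
$$|\beta_t|\le1,\qquad sf>|\kappa|+3\quad\text{wherever }z=0.\tag{2}$$
For a fixed $t$, the set $\{z=0\}=h^{-1}\{t,-t\}$ is finite, and $s=\pm1$ on it. A 1-form of norm at most $1$ can have any prescribed differential at finitely many points. So (2) can be achieved for this $t$, and the same form works for nearby $t$. Condition (2) is convex, so a partition of unity on $S^2$ gives the family.

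By (2) and the compactness of $\Sigma\times S^2$, we can choose $0<c<1$ so small that $c|a|\le\frac12$ and
$$M:=\tfrac14|z|^2+c^2(sf-|\kappa|-3)>0\quad\text{on }\Sigma\times S^2 .$$
On $W=\{r\le c\}$, define
$$\lambda_t=\tau_t+s\rho+c^2\beta_t .$$

### The form $d\lambda_t$ is symplectic

We have
$$d\lambda_t=(d\tau_t+ds\wedge\rho)+2s\nu-(s\kappa r^2+c^2f)\mu .$$
Each term in the first bracket has one horizontal and one vertical factor. Its products with $\nu$ and $\mu$ therefore vanish, and
$$\tfrac12(d\lambda_t)^2=\big(|z|^2+2s(s\kappa r^2+c^2f)\big)\Omega+d\tau_t\wedge ds\wedge\rho .$$
The coefficient of $\Omega$ in the last term has absolute value at most $r|a||z|^2\le\frac12|z|^2$. Hence
$$\tfrac12(d\lambda_t)^2\ge\big(\tfrac12|z|^2+2c^2(sf-|\kappa|)\big)\Omega\ge2M\,\Omega>0 .$$

### The form $\lambda_t$ is a positive contact form on $\partial W$

The boundary orientation is given by $-\theta\wedge\mu$. On $\partial W$ we have $Dw=iw\theta$. Write $\bar zw\bar\varepsilon=\gamma_1+i\gamma_2$, so that
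$$|\gamma_1|=|\gamma_2|=c|z|,\qquad\gamma_1\wedge\gamma_2=-c^2|z|^2\mu .$$
On $\partial W$,
$$\lambda_t=\gamma_1+c^2\beta_t+c^2s\theta,\qquad d\lambda_t=(\gamma_2+c^2ds)\wedge\theta-c^2(s\kappa+f)\mu .$$
The coefficient of $-\theta\wedge\mu$ in $\lambda_t\wedge d\lambda_t$ is therefore at least
$$
\begin{aligned}
&c^2|z|^2-c^3|a||z|^2-c^3|z|-c^4|a||z|+c^4(sf-|\kappa|)\\
&\qquad\ge\tfrac12c^2|z|^2-\tfrac32c^3|z|+c^4(sf-|\kappa|)\ \ge\ c^2M>0 .
\end{aligned}
$$
Here we used $\frac32c|z|\le\frac14|z|^2+\frac94c^2$. Thus each $(W,\lambda_t)$ is a Liouville domain. Put $\xi_t=\ker(\lambda_t|_{\partial W})$, and let $\xi$ be any member of this family.

### The family has degree $\pm1$

Fix $y\in\partial W$. The map $t\mapsto(\tau_t+c^2s\theta)(y)$ is the restriction of a linear isomorphism $\mathbb R^3\to T_y^*\partial W$.

Adding $\sigma c^2\beta_t$, for $0\le\sigma\le1$, never produces the zero covector. Indeed, the vertical component vanishes only when $s=0$. In that case $|z|=1$, and the horizontal component has norm at least $c-c^2>0$.

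Hence $t\mapsto\xi_t(y)$ has degree $\pm1$, and $I_2(\partial W,\xi)=\mathbb Z$.

### The contact invariant

Suppose the Euler number is positive, so that $b^+(W)=1$. Remove a Darboux ball from $W$, and regard the result as a cobordism from $-\partial W$ to $-S^3$. Let $\Phi$ be the induced map on $\check{HM}$ for the canonical spin$^c$ structure.

By naturality under strong symplectic cobordisms [Ec], $\Phi(\mathbf c(\xi))$ reduces modulo $2$ to the non-zero contact invariant of the standard $S^3$. Since $\check{HM}(S^3;\mathbb Z)$ is torsion-free, it follows that $\Phi(\mathbf c(\xi;\mathbb Q))\ne0$.

A cobordism with $b^+>0$ induces zero on $\overline{HM}$ [KM, Proposition 3.5.2]. So $\Phi$ vanishes on the image of $i_*:\overline{HM}\to\check{HM}$. The cokernel of $i_*$ is the reduced Floer group, which is killed by some power $U^N$. Therefore $\operatorname{Im}U^N\subset\operatorname{Im}i_*\subset\ker\Phi$, and $\mathbf c(\xi;\mathbb Q)\notin\operatorname{Im}U^N$. This completes the proof of Theorem C. ∎
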